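\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PU}{\mathrm{PU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}
\DeclareMathOperator{\dg}{d}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\noindent
{\LARGE\textbf{Higher connectivity of the space of flat
$\PU(p,q)$-connections on a surface}\par}

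\vspace{4mm}
\noindent\hrulefill

\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\textbf{Abstract.} When a $\PU(p,q)$-bundle on a closed surface satisfies the Milnor--Wood inequality, its moduli space of flat connections is known to be non-empty and connected. We locate the first non-trivial homotopy group of the space of flat connections itself. For every genus $g\ge2$ and every such bundle, apart from one contractible case, its degree is given by an explicit formula up to an error of at most $2(p+q)$. In a large range we find the degree exactly. No coprimality is assumed. For the lower bound we join the stack of semistable Higgs bundles to a stack of injective holomorphic triples by five highly connected open inclusions. The upper bound comes from relations between characteristic classes.

\vspace{3mm}
\noindent
{\bfseries\itshape R\'esum\'e.} Nous d\'eterminons, \`a $2(p+q)$ pr\`es, le degr\'e du premier groupe d'homotopie non trivial de l'espace des connexions plates sur un $\PU(p,q)$-fibr\'e au-dessus d'une surface ferm\'ee. Nous en donnons la valeur exacte dans de nombreux cas.

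\noindent\hrulefill

\subsubsection*{1. Introduction}

Fix a closed oriented surface $X$ of genus $g\ge2$ and a principal bundle $P$ over it with structure group $G=\PU(p,q)$, where $1\le p\le q$. Write $\F(P)$ for the space of flat connections on $P$. Its quotient by the based gauge group is the space of representations of topological type $P$, so there is a homotopy fibre sequence
\begin{equation}\label{eq:fib}
 \F(P)\longrightarrow\Hom(\pi_1X,G)_P\longrightarrow\Map_*(X,BG)_P .
\end{equation}
Bradlow, Garc\'\i a-Prada and Gothen \cite{BGG1} announced that the moduli space of representations of type $P$ is non-empty and connected whenever the Milnor--Wood inequality holds. The proof was carried out in \cite{BGG2} and completed with Heinloth in \cite{BGGH}. This settles in degree zero the question of how close the second map in \eqref{eq:fib} is to a homotopy equivalence. Our aim is to treat all degrees, that is, to compute
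\[
 \kappa=\min\{i\ge0 : \pi_i\F(P)\text{ is non-trivial}\}.
\]
For the compact group $\U(n)$ this was done by Ramras \cite{Ra}; see also Daskalopoulos and Uhlenbeck \cite{DU}. For $\PU(1,1)$ it can be read off from Hitchin \cite{Hi}. The closest work for general $p$ and $q$ is \cite{BGG3}, where the homotopy groups of the smooth (coprime) moduli spaces are studied by Morse theory in degrees up to $2g-4$. For $\U(2,1)$ the Betti numbers were found by Gothen \cite{Go} and by Wentworth and Wilkin \cite{WW}.

The statement requires some notation. Lift $P$ to a $\U(p,q)$-bundle, and reduce this to a sum $V\oplus W$ of vector bundles of ranks $p,q$ and degrees $d_V,d_W$. After replacing $P$ by its conjugate we may assume that $qd_V\ge pd_W$. Put
\[
 n=p+q,\quad s=q-p,\quad h=g-1,\quad \mu=\frac{d_V+d_W}{n},\quad
 \tau=2\,\frac{qd_V-pd_W}{n},\quad \delta=2ph-\tau .
\]
Here $\tau$ is the Toledo invariant, and the Milnor--Wood inequality reads $\delta\ge0$. Let $\ell_k\in(0,1]$ be congruent to $k\mu$ modulo $\Z$, and define
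\[
 A_k=k\bigl(\delta+(s-k)h\bigr)+s\ell_k,\qquad
 B=\begin{cases}4(p-1)h&\text{if }p\ge2,\\ qh+\tau&\text{if }p=1,\end{cases}
 \qquad C=\delta+(s-1)h,
\]
\[
 N=\begin{cases}
 \delta+1&\text{if }\delta<2h\text{ and }p=q,\\
 2\min\{A_1,\dots,A_s,B\}&\text{if }\delta<2h\text{ and }p<q,\\
 2\min\{B,C\}&\text{if }\delta\ge2h.
 \end{cases}
\]

\begin{theorem}\label{thm:main}
Suppose that $\delta\ge0$. If $p=q=1$ and $\tau=0$, then $\F(P)$ is weakly contractible. In all other cases $\F(P)$ is non-empty and
\[
 N-1\le\kappa\le N-1+2(p+q).
\]
\end{theorem}

The error is independent of the genus and of the bundle. It can often be removed.

\begin{theorem}\label{thm:exact}
Suppose that $\delta\ge0$.

\emph{(i)} We have $\kappa=N-1$ in each of the following cases:
\begin{itemize}\itemsep0pt
\item $p=q$ and $\delta<2h$;
\item $1=p<q$ and $\tau\ge s/2$;
\item $2\le p<q$, $\delta<2h$ and $(p,g)\ne(2,2)$;
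\item $p\ge2$, $2h\le\delta<4h-4$ and $B\le C$.
\end{itemize}

\emph{(ii)} If $p\ge2$, $\mu\notin\Z$, $\delta\ge2h+2p$ and $\min\{h,\tau,B-C\}\ge q$, then $\kappa=2(A_1+p-1)-1$.
\end{theorem}

Theorem~\ref{thm:main} contains the theorem of \cite{BGG1}; see Remark~\ref{rem:old}. By \eqref{eq:fib} it also gives
\[
 \pi_i\bigl(\Hom(\pi_1X,G)_P\bigr)\cong\pi_i(G)^{2g}\oplus\pi_{i+1}(G)
 \qquad(2\le i<\kappa),
\]
whether or not the representation space is singular.

For $\PU(p,p)$ we get $\kappa=\delta$ when $\delta<2h$, which is the range in which Markman and Xia \cite{MX} proved connectedness. We get $\kappa=2(\delta-h)+2p-3$ in the range of (ii), so some error term is needed in Theorem~\ref{thm:main}. If $p\le2$ or $q\le3p-3$, then Theorem~\ref{thm:exact} covers all bundles with $\mu\notin\Z$, apart from a number bounded independently of $g$. In the cases not listed we do not determine $\kappa$ exactly.

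As in \cite{BGG1}, the proofs are carried out with the group $\U(p,q)$.

\subsubsection*{2. Proof of the lower bound in Theorem \ref{thm:main}}

Choose a complex structure on $X$, with canonical bundle $K$, and a point $x\in X$. Tensor products are written by juxtaposition. We use the Abelian category of quadruples $E=(V,W,b,c)$, where $V$ and $W$ are coherent sheaves, $b\colon W\to VK$ and $c\colon V\to WK$. The \emph{$\U(p,q)$-Higgs bundles} are the quadruples with $V$ and $W$ locally free of ranks $p$ and $q$. Let $\fM$ be the stack of all those of degrees $d_V,d_W$. Let $\fB=\Bun_p\times\Bun_q$ be the stack of the underlying pairs $(V,W)$; degrees are fixed and omitted from the notation.

For a sheaf $F$ put $\dg F=\deg F-\mu\rk F$. Thus $\dg V=-\dg W=\tau/2$ on $\fM$. A point of $\fM$ is \emph{semistable} if $\dg V_1+\dg W_1\le0$ for all its subobjects $(V_1,W_1)$. Let $\fX_1\subset\fM$ be the semistable locus.

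Stacks are given their usual homotopy types \cite{No}; for a quotient stack this is the Borel construction. Sheaf theory on them is analytic, and stalks are computed in smooth charts. A map is \emph{$k$-connected} if its homotopy fibres are $(k-1)$-connected. The first lemma is a version of a comparison made in rank two in \cite{DWW}.

\begin{lemma}\label{lem:fibre}
The space $\F(P)$ is weakly equivalent to the homotopy fibre of $\fX_1\to\fB$. Hence $\kappa$ is the largest $k$ for which this map is $k$-connected.
\end{lemma}

\begin{proof}
Let $H=\U(p)\times\U(q)$. Let $\mathcal A$ be the space of $\U(p,q)$-connections with constant central curvature on the smooth bundle $V\oplus W$. It is the product of $\F(P)$ with an affine space of connections on the determinant. Let $\mathcal S\subset\mathcal A$ be the set of solutions of Hitchin's equations, for fixed metrics on $V$ and $W$. Let $Y$ and $R$ be the quotients of $\mathcal S$ and $\mathcal A$ by the gauge groups of $H$ and $\U(p,q)$ based at $x$. Holonomy identifies $R$ with a closed invariant subset of $\U(p,q)^{2g}$. Let $R'$ be the scheme of semistable Higgs bundles with $V$ and $W$ framed at $x$ \cite{Si}, so that $\fX_1=[R'/H^{\CC}]$.

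There are continuous $H$-maps $R\leftarrow Y\to R'$. The non-abelian Hodge correspondence \cite{Hi,Si,BGG2} says that they take values in closed orbits, and that they identify $Y/H$ homeomorphically with the two spaces of closed orbits. It also says that the $H$-stabiliser of a point of $Y$ is maximal compact in the stabiliser of either image.

By \cite{RS}, a closed invariant subset of a representation of a reductive group deformation retracts onto its set of minimal vectors. The retraction runs along orbit closures and is equivariant for the maximal compact subgroup, and the quotient of the minimal vectors by that subgroup is the space of closed orbits. This applies to $R$. It applies fibrewise to $R'$, which is affine over its quasi-projective quotient and hence closed in a representation twisted by a line bundle on the quotient.

In both cases, compose the map from $Y$ with the retraction. The result is a homeomorphism on $H$-quotients. It embeds each stabiliser in an isomorphic compact Lie group, so it is bijective on each orbit. It is therefore a homeomorphism, and $R\leftarrow Y\to R'$ are homotopy equivalences.

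The first equivalence gives $\mathcal S\simeq\mathcal A$. The second identifies $\fX_1$ with the homotopy quotient of $\mathcal S$ by the full gauge group $\mathcal G$ of $H$, compatibly with the maps to $\fB\simeq B\mathcal G$ \cite{AB}.
\end{proof}

If $p=q=1$ and $\tau=0$, then $\fX_1=\fM$, and this retracts onto $\fB$ by scaling $b$ and $c$. This proves the first assertion of Theorem~\ref{thm:main}. In general the Harder--Narasimhan strata of $\fM$ can have negative expected codimension, and we have to go from $\fX_1$ to $\fB$ by an indirect route.

Write $F\le0$ if all subsheaves of $F$ have $\dg\le0$, and $F\ge0$ if all its quotients have $\dg\ge0$. We regard $\coker c$ as a quotient of $W$ and $\coker b$ as a quotient of $V$. For any quadruple put $t=\dg W-\dg V$. Then $t=\dg\coker c-\dg\ker c-2h\rk c$. Hence the condition
\begin{equation}\label{eq:c}
 \ker c\le0\quad\text{and}\quad\coker c\ge0
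\end{equation}
implies
\begin{equation}\label{eq:mw}
 t\ge-2h\rk c\ge-2h\min\{\rk V,\rk W\}.
\end{equation}
The same condition on $b$ implies $t\le2h\min\{\rk V,\rk W\}$. Semistable Higgs bundles satisfy both conditions. Define open substacks of $\fM$ as follows:
\begin{align*}
 \fX_2&:\ \text{\eqref{eq:c} holds and $\coker b\ge0$;}\\
 \fX_3&:\ \text{\eqref{eq:c} holds and $\dg V_1\le\dg V$ for all subobjects $(V_1,W_1)$;}\\
 \fX_4&:\ \text{\eqref{eq:c} holds;}\\
 \fX_5&:\ \text{\eqref{eq:c} holds and $c$ is injective;}\\
 \fX_6&:\ \text{$c$ is injective.}
\end{align*}
They form a chain $\fX_1\subset\fX_2\supset\fX_3\subset\fX_4\supset\fX_5\subset\fX_6$. To each of the five inclusions we attach an additive function $\phi$ on quadruples, with values in $\mathbf R^4$ ordered lexicographically:
\[
\begin{array}{lll}
 \text{(a)}&\fX_1\subset\fX_2,&\phi=(\dg V+\dg W,\ -\rk V-\rk W,\ \rk V,\ \dg W);\\
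 \text{(b)}&\fX_3\subset\fX_2,&\phi=(\dg V,\ \rk V,\ \dg W,\ \rk W);\\
 \text{(c)}&\fX_3\subset\fX_4,&\phi=(\dg V,\ \rk V,\ -\rk W,\ \dg W);\\
 \text{(d)}&\fX_5\subset\fX_4,&\phi=(-\rk W,\ \rk V,\ \dg V,\ \dg W);\\
 \text{(e)}&\fX_5\subset\fX_6,&\phi=(\rk V,\ \dg V,\ \dg W,\ \rk W).
\end{array}
\]
Each $\phi$ determines all ranks and degrees, and is positive on non-zero torsion objects.

For $E\in\fM$ let $E'$ be a subobject on which $\phi$ is largest, and let $E''=E/E'$. Additivity, applied to sums and intersections, shows that $E'$ is unique. Non-zero quotients of $E'$ have $\phi>0$, and non-zero subobjects of $E''$ have $\phi<0$. It follows that $E''$ is locally free, that $\Hom(E',E'')=0$, and that $E'$ is also the maximiser in $E'\oplus E''$.

The maximisers can be described explicitly.
\begin{itemize}\itemsep0pt
\item In (a), $E'$ is the positive part of the Harder--Narasimhan filtration of $E$.
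\item In (b) and (c), $V'$ is the non-negative part of the Harder--Narasimhan filtration of the $K^2$-twisted Higgs bundle $(V,bc)$. The sheaf $W'$ is the preimage of the non-negative part, respectively the torsion, of $b^{-1}(V'K)/c(V'K^{-1})$.
\item In (d), $E'=(\ker c,0)$.
\item In (e), $V''=0$ and $W''$ is the negative Harder--Narasimhan quotient of $\coker c$.
\end{itemize}
So $\phi(E')$ is constructible in families. It is upper semicontinuous, because Quot schemes are proper. Its level sets will be called \emph{strata}. In each inclusion the smaller stack is the union of an initial segment of the strata of the larger one. It is given by $E'=0$ in (a) and (d), by $V'=V$ in (b) and (c), and by $E'=E$ in (e).

The groups $\Ext^i(E',E'')$ are the hypercohomology groups of the complex of sheaves
\[
 \Hom(V',V'')\oplus\Hom(W',W'')\longrightarrow\Hom(V',W''K)\oplus\Hom(W',V''K).
\]
Let $p',q',n',s',t'$ and $p'',q'',n'',s'',t''$ be the invariants of $E'$ and $E''$. By Riemann--Roch and the equality $t'+t''=-\tau$, the negative of the Euler characteristic of this complex is
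\begin{equation}\label{eq:lambda}
 \lambda=n'n''h+s''t'-s't''=n'n''h+st'+s'\tau=n'n''h-st''-s''\tau .
\end{equation}
In particular $\dim\Ext^1(E',E'')\ge\lambda$.

\begin{lemma}\label{lem:estimate}
Consider one of the five inclusions, and let $E$ range over the complement of the smaller stack in the larger. Then $E'\oplus E''$ belongs to the larger stack, the entries of $\phi(E')$ are bounded below, and $\lambda\ge N/2$.
\end{lemma}

\begin{proof}
Conditions on kernels pass to $E'$, and conditions on cokernels pass to $E''$. In (a) and (b), the signs of $\phi$ show that both cokernels of $E'$ are $\ge0$ and both kernels of $E''$ are $\le0$. In (c) they show that $\coker c'$ is torsion, so that $s'\le0$, and that $\ker c''\le0$. In (d), passing to $E'\oplus E''$ changes neither $\ker c$ nor $\coker c$. In (e) it preserves injectivity. This proves the first claim. It also shows that in (a) and (b) the object $E''$ satisfies \eqref{eq:c} for $b$ as well as for $c$.

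For the second claim, $\dg V'+\dg W'>0$ in (a), and $\dg V'>\dg V\ge0$ in (b) and (c). In these cases \eqref{eq:mw} for $E'$ bounds $\dg W'$ below. In (d) we have $\dg V'=t''+\tau\ge-2ph$, and in (e) we have $\dg W'\ge\dg W$.

It remains to estimate $\lambda$. Note that $N\le2B$ in all cases, and that
\begin{equation}\label{eq:k}
 k\bigl(\delta+(s-k)h\bigr)=C+(k-1)\bigl(\delta+(s-k-1)h\bigr).
\end{equation}
In (e), $W''$ has rank $k\in[1,s]$ and $\dg W''\le-\ell_k$. So
\begin{equation}\label{eq:e}
 \lambda=k\bigl(\delta+(s-k)h\bigr)-s\dg W''\ge A_k .
\end{equation}
If $\delta\ge2h$, then $A_k\ge C$ by \eqref{eq:k}. Thus $\lambda\ge N/2$.

In (a), condition \eqref{eq:c} forces $q'\ge1$ and $p''\ge1$. In (b) and (c), the inequalities $\dg V'>\dg V\ge0$ and \eqref{eq:c} force $p',q',p''\ge1$. In (d) we have $s'<0$. Three cases remain.

\emph{Case 1: $s'=-k<0$.} By \eqref{eq:mw}, $t'\ge-2q'h$ and $t''\ge-2p''h$. Since $q'+p''=p-k$, this gives $\delta\ge2kh$. By \eqref{eq:lambda} and \eqref{eq:k},
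\[
 \lambda\ge n'n''h-2sq'h-k\tau=4q'p''h+k\bigl(\delta+(s-k)h\bigr)\ge C\ge N/2 .
\]

\emph{Case 2: $s''<0$ or $p'=0$.} This occurs only in (a) and (b). If $s''=-k<0$, then $t''\le2q''h$, so
\[
 \lambda\ge n'n''h-2sq''h+k\tau=4p'q''h+k(n-k)h+k\tau .
\]
If $p'=0$, then $t'>0$ and $\lambda\ge n'n''h+\tau$. Either way $\lambda\ge(n-1)h+\tau=C+2\tau$. This suffices when $\delta\ge2h$. When $\delta<2h$ we have $\tau>2(p-1)h$, and so $\lambda\ge B$.

\emph{Case 3: $s',s''\ge0$ and $p',p''\ge1$.} Here $t'\ge-2p'h$. Also $s't''\le2s'p''h$, by the condition on $b''$ in (a) and (b), and because $s'=0$ in (c). Hence $\lambda\ge(4p'p''+s's'')h\ge B$.
\end{proof}

These stacks and strata are singular in general, and $\dim\Ext^1(E',E'')$ jumps. Nevertheless, removing a stratum does no more harm than removing a submanifold of complex codimension $\lambda$. The idea comes from hyperbolic localisation \cite{Br} and from the singular Morse theory of \cite{WW,Wi}. We give a direct proof.

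\begin{lemma}\label{lem:attach}
Let $S=\{\phi(E')=\gamma\}$ be a stratum of the complement in Lemma~\ref{lem:estimate}, and let $\fX$ be the open substack $\{\phi(E')\le\gamma\}$ of the larger stack. Then $\fX\setminus S\to\fX$ is $(2\lambda-1)$-connected.
\end{lemma}

\begin{proof}
The stack of subobjects of type $\gamma$ is proper and injective over $\fX$. It is unramified because $\Hom(E',E'')=0$. So it is a closed substack with support $S$, and we give $S$ this structure.

\emph{The link at a split point.} Let $E_0=E'\oplus E''\in S$. Scaling $E'$ defines an action of $\CC^*$ on
\[
 \Ext^1(E_0,E_0)=T_-\oplus T_0\oplus T_+,\qquad T_-=\Ext^1(E',E''),
\]
with weights $-1,0,1$. The Kuranishi family of $E_0$ is a smooth chart $Y\to\fX$. After rescaling norms, $Y$ is the zero set in the box $\{|v_-|,|v_0|,|v_+|<2\}$ of a holomorphic map to $\Ext^2(E_0,E_0)$ with no constant or linear term. The map and the family are equivariant for the unit circle, and hence for $\CC^*$ within the box.

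The weights on $\Ext^2$ lie in $\{-1,0,1\}$, so the map vanishes on $T_-$. If $v_-=0$, equivariance shows that $E'$ deforms as a subobject, so $v\in S$. Conversely, the germ of $S$ in $Y$ is invariant, and its tangent space lies in $T_0\oplus T_+$. Its local ring therefore contains no non-zero function with the weight of the coordinates $v_-$. After shrinking the chart we thus have $S\cap Y=\{v_-=0\}$.

For $0<\epsilon<1$ put
\[
 Y_\epsilon=Y\cap\{|v_-|,|v_0|,|v_+|<\epsilon\},\qquad
 \Sigma_\epsilon=Y\cap\{|v_-|=1,\ |v_0|<\epsilon,\ |v_+|<\epsilon^2\}.
\]
The orbits of $\mathbf R_{>0}$ make $Y_\epsilon\setminus S$ a bundle of open intervals over $\Sigma_\epsilon$. Inside $Y\cap\{|v_-|=1\}$, the sets $\Sigma_\epsilon$ form a basis of neighbourhoods of the unit sphere $\Sigma$ of $T_-$, and $\dim\Sigma\ge2\lambda-1$. Let $i\colon S\to\fX$ be the inclusion and let $\mathcal L$ be a local system on $\fX$, of any rank. The stalk of $i^!\mathcal L$ at $E_0$ then has cohomology $\widetilde H^{*-1}(\Sigma;\mathcal L_{E_0})$. This lies in degrees $\ge2\lambda$.

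\emph{Contraction to the split points.} Scaling the class of the extension $0\to E'\to E\to E''\to0$ gives a map $a\colon[0,1]\times S\to S$. Here we use Lemma~\ref{lem:estimate}. The map $a_0$ takes split values, and on $(0,1]\times S$ the map $a$ is isomorphic to the projection.

Let $\mathcal K$ be a bounded below complex on $S$. A complex on $[0,1]$ which is constant on $(0,1]$ has the cohomology of its stalk at $0$. By proper base change, the direct image of $a^*\mathcal K$ on $S$ is therefore $a_0^*\mathcal K$. Since $a_1$ is the identity, the identity of $H^k(S,\mathcal K)$ factors through $H^k(S,a_0^*\mathcal K)$. Taking $\mathcal K=i^!\mathcal L$ gives
\begin{equation}\label{eq:van}
 H^k(\fX,\fX\setminus S;\mathcal L)=0\qquad(k<2\lambda).
\end{equation}
As $\lambda\ge1$ and $\mathcal L$ is arbitrary, the inclusion is bijective on $\pi_0$ and surjective on $\pi_1$.

\emph{The fundamental group.} Suppose that $\lambda\ge2$. Let $\mathcal L$ now be a local system on $\fX\setminus S$, and let $\mathcal K$ be the restriction to $S$ of its underived direct image. The previous step provides a map $a_0^*\mathcal K\to a_1^*\mathcal K=\mathcal K$. Use it to glue $a_0^*\mathcal K$ and $\mathcal L$ to a sheaf on $\fX$.

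Since $\Sigma$ is simply connected, $\mathcal L$ is constant on $Y_\epsilon\setminus S$ for small $\epsilon$. The homotopy $a$ preserves $Y_\epsilon\cap S$, where it scales $v_+$, and the link at every split point is non-empty and connected. Hence the glued sheaf is constant on $Y_\epsilon$. The images of such charts cover $S$, because $E$ specialises to $E'\oplus E''$. So every local system extends to $\fX$, and the inclusion is injective on $\pi_1$. The lemma now follows from \eqref{eq:van} and the relative Hurewicz theorem.
\end{proof}

By Lemma~\ref{lem:estimate} the strata of each complement are well ordered. Homotopy groups commute with increasing unions of open substacks. So all five inclusions are at least $(N-1)$-connected.

Let $\fI_{r,r'}$ be the stack of sheaf injections $U\to W$ between vector bundles of ranks $r\le r'$ and fixed degrees. It is smooth, being open in a stack of extensions of $W/U$ by $U$. Scaling $b$ to zero retracts $\fX_6$ onto $\fI_{p,q}$, with $U=VK^{-1}$. Put
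\[
 \nu(D)=\max\{D+1,\,2(D-h)\}.
\]
If $p=q$, then $W/U$ has length $\delta$, and $\nu(\delta)\ge N$. The non-emptiness and the lower bound in Theorem~\ref{thm:main} are thus consequences of the next lemma. Its proof uses the approximation of $\Bun_r$ by Quot schemes from \cite{BGL}.

\begin{lemma}\label{lem:inj}
The map $\fI_{r,r'}\to\Bun_r\times\Bun_{r'}$ is a weak equivalence if $r<r'$. If $r=r'$ and $W/U$ has length $D\ge0$, it is $(\nu(D)-1)$-connected.
\end{lemma}

\begin{proof}
We start with an observation. Let a smooth stack $\fY$ carry a family of injections $U_0\to W$, where $U_0=0$ is allowed. Fix a bundle $U$ of rank $\rk W-\rk U_0>0$. Let $\fY_m$ parametrise the extensions of $U_0\to W$ to an injection $U_0\oplus U(-mx)\to W$. Then
\begin{equation}\label{eq:lim}
 \varinjlim\pi_*(\fY_m)=\pi_*(\fY).
\end{equation}
Indeed, fix $k$ and a quasi-compact open substack of $\fY$. For large $m$ the spaces $\Hom(U(-mx),W)$ form a vector bundle over it, and evaluation at any $k$ points is surjective. So the complement of $\fY_m$ has codimension at least $k$ in each fibre.

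Now let $Q(U,D)$ be the smooth projective variety of bundles $W\supset U$ with $W/U$ of length $D$. We claim that $Q(U,D)\to\Bun_{\rk U}$ is $(\nu(D)-1)$-connected. These varieties form a smooth proper family as $U$ varies, so we may take $U$ to be a sum of line bundles $U_i$. A generic circle of diagonal automorphisms gives a Morse--Bott function on $Q(U,D)$. Its critical manifolds are the products $\prod_iS^{D_i}X$ of symmetric powers with $\sum D_i=D$, and their indices are $2\sum(i-1)D_i$ \cite{BGL}. Any ordering of the summands can be obtained by the choice of circle.

Replace $U_1$ by $U_1(-x)$ to obtain $U^-$. The equivariant embedding $Q(U,D)\subset Q(U^-,D+1)$ adds $x$ to the first divisor and preserves indices. The pair $(S^{e+1}X,S^eX)$ is $(\nu(e)-1)$-connected for all $e\ge-1$. For $e\le2h$ this is the Lefschetz hyperplane theorem. For $e>2h$ the two spaces are projective bundles over the Jacobian, with fibres $\mathbf P^{e-h}\supset\mathbf P^{e-h-1}$. Hence $Q(U^-,D+1)$ is obtained from $Q(U,D)$, up to homotopy, by attaching cells of dimension at least
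\[
 \min_{-1\le e\le D}\bigl(\nu(e)+2(D-e)\bigr)=\nu(D).
\]
Repeating this for all the summands shows that $Q(U,D)\to Q(U(-mx),D+m\rk U)$ is $(\nu(D)-1)$-connected. The claim follows from \eqref{eq:lim} with $U_0=0$.

For $r=r'$, the stack $\fI_{r,r}$ is a bundle over $\Bun_r$ with fibre $Q(U,D)$, and we are done. For $r<r'$, apply \eqref{eq:lim} to $\fY=\fI_{r,r'}$ and the trivial bundle of rank $r'-r$. Then $\fY_m$ is a bundle over $\Bun_r$ with fibre $Q(U_0\oplus\mathcal O(-mx)^{r'-r},D_m)$, and $D_m\to\infty$. By the claim, the connectivity of $\fY_m\to\Bun_r\times\Bun_{r'}$ tends to infinity.
\end{proof}

\begin{remark}\label{rem:old}
The numbers $A_1,\dots,A_s$ are positive integers. So $N\ge2$, and $\F(P)$ itself is connected, unless $p=q$ and $\delta=0$. In that case $\fI_{p,p}=\Bun_p$ is connected, and the five inclusions are bijective on $\pi_0$. Thus $\fX_1$ is always non-empty and connected, which gives the theorem of \cite{BGG1}.
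\end{remark}

\subsubsection*{3. Proof of the upper bound and of Theorem \ref{thm:exact}(i)}

By a \emph{relation} we mean a non-zero class in $H^*(\fB;\mathbf Q)$ which vanishes on $\fX_1$. A relation of degree $k$ shows that $\kappa\le k-1$. The constructions in (3) and (4) below are modelled on Mumford's relations for stable bundles \cite[\S9]{AB}.

\begin{lemma}\label{lem:rel}
There are relations in the following degrees:
\begin{itemize}\itemsep0pt
\item[\rm(1)] $\delta+1$, if $p=q$ and $\delta<2h$;
\item[\rm(2)] $2A_k$ for $1\le k\le s$, if $\delta<2h$;
\item[\rm(3)] some degree $\le2C+2n$, if $\delta\ge2h$ and $q\ge2$;
\item[\rm(4)] $2B+2(p-1)j$, if $p\ge2$ and either $j\ge2$, or $j=0$ and $\delta<4h-2$. For $p=2$ we also require $\tau>4-2j$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\delta<2h$, then $c$ is injective on $\fX_1$ by \eqref{eq:mw}.

(1) The map $\fB\to\Bun_1$ given by $\det W\otimes\det(VK^{-1})^{-1}$ has a section, so it is injective on cohomology. On $\fX_1$ it lifts to $S^\delta X$ by means of $\det c$. By Poincar\'e duality and the Lefschetz theorem, the Betti numbers satisfy
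\[
 b_{\delta+1}(S^\delta X)=b_{\delta-1}(\Bun_1)=b_{\delta+1}(\Bun_1)-\tbinom{2g}{\delta+1}.
\]
So some non-zero class of degree $\delta+1$ is killed.

(2) By Lemma~\ref{lem:inj}, $H^*(\fB)=H^*(\fI_{p,q})$. Consider in $\fI_{p,q}$ the stratum of (e) with $\rk W''=k$ and $\dg W''=-\ell_k$. It is non-empty: take $W''$ semistable, and take $\coker c'$ semistable, or torsion if $k=s$. It is smooth of codimension $A_k$, with normal spaces $\Ext^1(E',E'')$. The class of its closure vanishes where $\coker c\ge0$, and hence on $\fX_1$. Restrict this class to the classifying space of the group $\CC^*$ which scales $W''$ at a split point. The result is $\pm u^{A_k}$, where $u$ generates $H^2$. So the class is non-zero.

In (3) and (4), $F$ varies in a component $J$ of the Picard variety. We use the Poincar\'e bundle normalised at $x$, and $\Theta$ is the theta class, so that $\int_J\Theta^g=g!$. Let $L$ be a fixed line bundle on which a torus acts with weight $u$. By Grothendieck--Riemann--Roch, the total Chern class of $R\Gamma(F^{-1}L)$ is
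\begin{equation}\label{eq:grr}
 (1+u)^{\chi(F^{-1}L)}\exp\bigl(-\Theta/(1+u)\bigr).
\end{equation}

(3) Take $\dg F\in(0,1]$, and let $F_1$ be the twist of $F$ by a multiple of $x$ with $\dg F_1\in[-1,0)$. Consider the complex $F^{-1}V\to F_1^{-1}WK$ induced by $c$. It has $\HH^0=\Hom(F,\ker c)$ and $\HH^2=\Hom(\coker c,F_1)^*$, and both vanish on $\fX_1$. So the class
\[
 \mathcal D=R\Gamma(F_1^{-1}WK)-R\Gamma(F^{-1}V)
\]
on $\fB\times J$ becomes a vector bundle on $\fX_1\times J$. Its rank is $r=nh-\tau+p\dg F-q\dg F_1$. Hence $\int_Jc_{r+1}(\mathcal D)$ vanishes on $\fX_1$. It has degree $2M$, where $M=r-h$ satisfies $h\le C<M\le C+n$.

To see that it is non-zero on $\fB$, take $V$ and $W$ to be sums of line bundles, and let $\CC^*$ scale one summand $L$ of $W$. Since $q\ge2$, the integer $m=\chi(F_1^{-1}LK)$ is arbitrary. By \eqref{eq:grr}, our class restricts to the term of degree $M$ in
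\[
 (1+u)^m\Bigl(\frac{u}{1+u}-s\Bigr)^g .
\]
As $M\ge g$, its coefficient is a non-zero polynomial in $m$.

(4) Let $E$ be semistable and let $V_1\subset V$ be invariant under $bc$. Apply semistability and \eqref{eq:mw} to the subobject $(V_1,c(V_1K^{-1}))$, and argue in the same way with the dual of $E$. This gives
\begin{equation}\label{eq:theta}
 \dg V_1\le h\rk V_1,\qquad \dg(V/V_1)\ge-h\rk(V/V_1).
\end{equation}
Take $\dg F\in(h,h+1]$, put $r=4h+j$, and let
\[
 \Pi=J\times\mathbf P\bigl(\CC\oplus H^0(K^2)\bigr)\times X^j,\qquad\dim\Pi=r+1 .
\]
To a point $(F,[\alpha:\omega],x_1,\dots,x_j)$ of $\Pi$ attach the complex
\[
 \alpha\,bc-\omega\colon F^{-1}V\longrightarrow F^{-1}VK^2(x_1+\dots+x_j)\otimes\mathcal O_{\mathbf P}(1).
\]
We claim that $\HH^0=\HH^2=0$. If $\alpha=0$, the map is injective with torsion cokernel. Suppose that $\alpha\ne0$. A non-zero element of $\HH^0$ makes $F$ an invariant subsheaf of $V$, contrary to \eqref{eq:theta}. By Serre duality, $\HH^2\ne0$ gives a line bundle quotient $L$ of $V$ with invariant kernel and $\dg L\le\dg F-j-2h\le1-j-h$. But \eqref{eq:theta} gives $\dg L\ge\max\{-h,\,h-\delta/2\}$, which contradicts the hypothesis on $j$.

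Thus $\HH^1$ is a vector bundle of rank $pr$ on $\fX_1\times\Pi$, and its class $\mathcal D$ comes from $\fB\times\Pi$. So $\int_\Pi c_{pr+1}(\mathcal D)$ vanishes on $\fX_1$. Its degree is $2(p-1)r=2B+2(p-1)j$.

Now take $V$ to be a sum of line bundles $V_i$ with torus weights $u_i$, and put $e_i=\deg V_i-\deg F$. Then $\mathcal D$ splits into classes $\mathcal D_i$ of rank $r$ on $\Pi$, and its total Chern class is $\prod_i\sum_mc_m(\mathcal D_i)(1+u_i)^{r-m}$. Degree $pr+1$ is reached only by the terms in which one factor has $m=r+1$. The other factors then have $m=0$, for dimension reasons. So our class restricts to
\begin{equation}\label{eq:res}
 \sum_i\Psi(e_i)\prod_{k\ne i}(u_k-u_i)^r,\qquad\text{where }\Psi(e_i)=\int_\Pi c_{r+1}(\mathcal D_i).
\end{equation}
Let $\xi$ be the hyperplane class. For $j=0$, formula \eqref{eq:grr} gives
\[
 \Psi(e)=\int_{J\times\mathbf P^{3h}}(1+\xi)^{e+3h}\exp\frac{\Theta\xi}{1+\xi}=\binom{e+2h-1}{2h-1}.
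\]
The point $x_m$ adds to $\mathcal D_i$ a line bundle of degree $e+2h+m-1$ along the new factor $X$. It therefore multiplies $\Psi$ by this number. Hence
\[
 \Psi(e)=\frac{(e+1)(e+2)\cdots(e+2h-1+j)}{(2h-1)!}.
\]
If $p\ge3$, set $u_2=\dots=u_p=0$. Only the term $i=1$ of \eqref{eq:res} survives, and it is non-zero for $e_1\ge0$. If $p=2$, then \eqref{eq:res} equals $(\Psi(e_1)\pm\Psi(e_2))(u_2-u_1)^r$, with $e_1+e_2$ fixed. Comparing roots shows that this can vanish for all $e_1$ only if $e_1+e_2=-2h-j$. But $e_1+e_2=\tau/2-2\dg F>-2h-j$ by hypothesis.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:main}. Parts (1), (2) and (3) of the lemma deal with the cases where $N$ equals $\delta+1$, $2A_k$ or $2C$. Suppose that $N=2B$. For $p\ge3$ use (4) with $j=2$, and for $p=2$ use it with $j=3$. In both cases $(p-1)j\le n$. For $p=1$, either $\tau=0$ and $B=C$, or $\delta<2h$ and we use (2), since
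\[
 A_1=qh-\tau+s\ell_1\le B+s .
\]

The same formula shows that $A_1\le B$ when $p=1$ and $\tau\ge s/2$. So in each case of Theorem~\ref{thm:exact}(i) there is a relation of degree exactly $N$, by (1), by (2), or by (4) with $j=0$. This proves Theorem~\ref{thm:exact}(i). \qed

\subsubsection*{4. Proof of Theorem \ref{thm:exact}(ii)}

Here the strata of (d) restore the first classes that are lost in passing from $\fB$ to $\fX_5$, and we have to follow this cancellation.

Put $\Lambda=A_1+p-1$, so that $\Lambda<C+q$. By Lemma~\ref{lem:attach}, strata with $\lambda>\Lambda$ do not affect the assertion. The proof of Lemma~\ref{lem:estimate} shows that the strata of (a), (b) and (c) have $\lambda\ge\min\{C+4h,C+2\tau,B\}>\Lambda$. By \eqref{eq:k}, the strata of (d) and (e) with $k\ge2$ have $\lambda\ge C+h>\Lambda$. We may therefore replace $\fX_1$ by the stack $\fY$ of triples $(V,W,c)$ which satisfy \eqref{eq:c} and $\rk\ker c\le1$.

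The obstruction space of such a triple is dual to $\Hom(\coker c,\ker c)$. It vanishes, because $\mu\notin\Z$ forces a non-zero kernel to have $\dg<0$. So $\fY$ is smooth.

Let $\fI^+_{r,r'}\subset\fI_{r,r'}$ be the locus where the cokernel is $\ge0$. We obtain $\fY$ from $\fI_{p,q}$ by removing the strata of (e) and adding those of (d) with $k=1$. In both families, the strata with $k=1$ are indexed by integers $i\ge0$, the line bundle $W''$ or $V'$ having $\dg=-\ell_1-i$. By \eqref{eq:lambda} they have codimension $A_1+si$. They are vector bundle stacks of extensions over
\begin{equation}\label{eq:centres}
 \Bun_1\times\fI^+_{p,q-1}\ \text{ in (e)},\qquad \Bun_1\times\fI^+_{p-1,q}\ \text{ in (d)}.
\end{equation}
Write $S_i$ for the strata of (d). Their cokernels have $\dg=\delta-2h-\ell_1-i$.

Take coefficients in an arbitrary field. Each normal bundle is scaled with weight $\pm1$ by a circle of automorphisms. So these stratifications are perfect, by the Atiyah--Bott criterion \cite[\S13]{AB}. The same holds for the stratification of $\fI_{r,r'}$, $r<r'$, by the length of the torsion of the cokernel. The Morse--Bott functions of Lemma~\ref{lem:inj} are perfect by \cite{CG}.

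\medskip\noindent
\emph{Step 1: the map $H^*(\fB)\to H^*(\fY)$ is surjective.}
The maps $H^*(S^{e+1}X)\to H^*(S^eX)$ are surjective \cite{Ma}. By the proof of Lemma~\ref{lem:inj} and perfection, so are the maps $H^*(\Bun_r)\to H^*(Q(U,D))$. Hence $H^*(\Bun_r\times\Bun_{r'})$ surjects onto $H^*(\fI_{r,r'})$ for all $r\le r'$, and so onto $H^*(\fI^+_{r,r'})$. This deals with the open stratum $\fI^+_{p,q}$ of $\fY$.

The locus of subbundles in $\fI_{1,p}\simeq\Bun_1\times\Bun_p$ is the open stratum of a perfect stratification, and it is equivalent to $\Bun_1\times\Bun_{p-1}$. It follows that $H^*(\Bun_1\times\fB)$ surjects onto $H^*(S_i)$. Write $H^*(\Bun_1)=H^*(J)[\zeta]$, where $J$ parametrises the line bundles $F$ with $\dg F=-\ell_1-i$.

The complex $F^{-1}V\to F^{-1}WK$ has $\HH^2=0$ on $\fY\times J$. Over quasi-compact open substacks, which suffice with field coefficients, its direct image is thus represented by a map of vector bundles $\mathcal E^0\to\mathcal E^1$. The induced section of $\mathcal E^1(1)$ on $\mathbf P(\mathcal E^0)$ vanishes at the non-zero maps $F\to\ker c$. Its zero locus lies over $S_0\cup\dots\cup S_i$. Away from $S_0,\dots,S_{i-1}$ it is isomorphic to $S_i$ and has the expected dimension.

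Let $\alpha\in H^*(J)$, multiply the Euler class of $\mathcal E^1(1)$ by $\alpha\zeta^m$, and push forward to $\fY$. The result is
\[
 \int_J\alpha\,c_{\rk\mathcal E^1-\rk\mathcal E^0+1+m}(\mathcal E^1-\mathcal E^0).
\]
This class comes from $\fB$. Away from $S_0,\dots,S_{i-1}$ it is the Gysin image of $\alpha\zeta^m\in H^*(S_i)$. Surjectivity follows by descending induction on $i$.

\medskip\noindent
\emph{Step 2: the Poincar\'e series satisfy $P_y(\fY)\equiv P_y(\fB)-y^{2\Lambda}$ modulo $y^{2\Lambda+1}$.}
Put $z=y^2$ and
\[
 Z(w)=\frac{(1+yw)^{2g}}{(1-w)(1-zw)},\qquad G_r(w)=\prod_{k=1}^{r-1}Z(z^kw),\qquad\beta_r=P_y(\Bun_r).
\]
By \cite{Ma} and \cite{AB}, $Z(w)=\sum_eP_y(S^eX)w^e$, $\beta_1=(1+y)^{2g}/(1-z)$ and $\beta_r=\beta_1G_r(1)$. All congruences below are modulo $y^{2\Lambda+1}$.

Suppose first that $s\ge1$. Only the strata with $i\le p-1$ matter, and only their cohomology in degrees $\le2p-2$. For these strata the cokernel has $\dg>p$ in (d) and $\dg\ge2p$ in (e). As in \eqref{eq:e}, the complement of $\fI^+$ in $\fI$ has codimension greater than this number. By Lemma~\ref{lem:inj}, the stacks \eqref{eq:centres} therefore have the cohomology of products of stacks of bundles in the degrees that matter. Hence
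\begin{align*}
 P_y(\fY)&\equiv\beta_p\beta_q-\frac{z^{A_1}}{1-z^s}\,\beta_1(\beta_p\beta_{q-1}-\beta_{p-1}\beta_q)\\
 &=\beta_p\beta_q-\frac{z^{A_1}}{1-z^s}\,\beta_1\beta_{p-1}\beta_{q-1}\bigl(Z(z^{p-1})-Z(z^{q-1})\bigr)
 \equiv\beta_p\beta_q-z^\Lambda .
\end{align*}

Now let $s=0$, so that $A_1=C$ and (e) has no strata. Put $m=\delta-2h\ge2p$. Subdivide $S_i$ by the length $l$ of the torsion of the cokernel, where $0\le l\le m-1-i$. The piece of length $l$ has codimension $l$ in $S_i$. It retracts onto $\Bun_1\times\Bun_1\times\fI_{p-1,p-1}$, the last factor having cokernels of length $l$. So the strata $S_i$ together contribute
\begin{equation}\label{eq:one}
 z^C\beta_1^2\beta_{p-1}\sum_{l<m}(m-l)\,[w^l]G_p
 \equiv z^C\beta_1\beta_{p-1}\beta_p\Bigl(m-\frac{G_p'(1)}{G_p(1)}\Bigr).
\end{equation}

The open stratum contributes $P_y(\fI_{p,p})=\beta_p\,[w^\delta]ZG_p$. Work over the $y$-adic field $\mathbf Q((y))$. The poles of $ZG_p$ inside the circle $|w|=|y|^{-3}$ are $1$ and $z^{-1}$, and its Gauss norm on this circle is at most $|y|^{-4h}$. By Cauchy's estimate we may replace $ZG_p$ by its principal parts at these two poles, with an error $O(y^{3\delta-4h})$. This error is negligible, since $3\delta-4h=2C+m>2\Lambda$.

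The pole at $1$ contributes $\beta_p$ to the coefficient. For the other pole put $w=v/z$. The identity $Z(v/z)=z^{-h}v^{2h}Z(1/v)$ gives
\[
 Z(w)G_p(w)=z^{-h}v^{2h}\,Z(v)Z(1/v)\,G_{p-1}(v).
\]
By symmetry under $v\mapsto1/v$, the function $Z(v)Z(1/v)+\beta_1^2v/(1-v)^2$ is regular at $v=1$. Therefore
\begin{equation}\label{eq:two}
 P_y(\fI_{p,p})\equiv\beta_p^2-z^C\beta_1\beta_{p-1}\beta_p\Bigl(m-\frac{G_{p-1}'(1)}{G_{p-1}(1)}\Bigr).
\end{equation}
The terms in $m$ cancel when we add \eqref{eq:one} and \eqref{eq:two}. What remains is
\[
 P_y(\fY)\equiv\beta_p^2-z^{C+p-1}\beta_1\beta_{p-1}\beta_p\,\frac{Z'(z^{p-1})}{Z(z^{p-1})}\equiv\beta_p^2-z^\Lambda .
\]

\medskip\noindent
\emph{Step 3: if $\mathcal L$ is a non-trivial local system of rank one on $\fB$, then $H^*(\fB;\mathcal L)=0$ and $H^k(\fY;\mathcal L)=0$ for $k<2\Lambda$.}
The space $\Bun_r$ is a component of $\Map(X,B\U(r))$. It is therefore nilpotent, and the determinant identifies its fundamental group with $\Z^{2g}$. So its cohomology with coefficients in a non-trivial character vanishes. This gives the first statement. For $s\ge1$ it also gives the second, by the description of the strata in Step 2.

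Let $s=0$. On each piece of $S_i$, the system $\mathcal L$ is non-trivial on one of the two factors $\Bun_1$, so these pieces contribute nothing. It remains to treat the fibration $\fI_{p,p}\to\Bun_p$, with fibre $Q(U,\delta)$. If $\mathcal L$ comes from the base, its cohomology vanishes by Leray--Hirsch and Step 1. Otherwise it restricts to a non-trivial character of the Jacobian on each factor $S^eX$ of a critical manifold. The twisted cohomology of $S^eX$ vanishes below degree $e$ by the Lefschetz theorem. It vanishes entirely for $e>2h$, when $S^eX$ is a projective bundle. So the twisted cohomology of $Q(U,\delta)$ lies in degrees at least
\[
 \min_{D_1\le2h}\ \sum_i(2i-1)D_i\ge3\delta-4h>2\Lambda .
\]

\medskip
The three steps show that $H^k(\fB,\fX_1;\mathcal L)=0$ for $k<2\Lambda$, for every local system $\mathcal L$ of rank one over every field. They also show that there is a relation of degree $2\Lambda$.

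By Theorem~\ref{thm:main}, both stacks have fundamental group $\Z^{4g}$, and both have homotopy types with finite skeleta. By the Hurewicz theorem, the first non-zero relative homotopy group is a finitely generated module over the Noetherian ring $\Z[\Z^{4g}]$. It therefore surjects onto a residue field of this ring, and so it is detected by one of the systems $\mathcal L$. Hence it lies in degree exactly $2\Lambda$. By Lemma~\ref{lem:fibre}, $\kappa=2\Lambda-1$. \qed

\end{document}
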